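\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}

\title[Adding sprays]{Adding sprays: a short proof that\\
subelliptic varieties are elliptic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaliman and Zaidenberg proved that ellipticity, subellipticity and local
ellipticity are equivalent for smooth algebraic varieties. We give a simpler,
self-contained proof. Any two sprays, of any ranks, can be added by one formula,
because every vector bundle on the total space of a spray is a quotient of a
bundle pulled back from the base. The passage from subellipticity to
ellipticity then needs no localization lemma, no reduction to rank one and no
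homotopy invariance of the Picard group.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth variety over an algebraically closed field. Varieties are
reduced, irreducible and separated, but need not be quasi-projective or
complete. All maps and bundles are algebraic.

A \emph{local spray} is a morphism $s\colon E\to X$, where $E$ is a vector
bundle over an open set $U\subseteq X$, such that $s(0_x)=x$ for all $x\in U$.
It is a \emph{spray} if $U=X$. Differentiating along the fibres at the origin
gives a bundle map $E\to TX|_U$. Denote its image at $x$ by
\[
V_x(s)=d(s|_{E_x})_{0}(E_x)\subseteq T_xX .
\]
We say that $s$ \emph{dominates at $x$} if $V_x(s)=T_xX$. This is an open
condition on $x$.

\begin{thm}[Kaliman--Zaidenberg \cite{KZ}]
The following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is \emph{elliptic}: some spray dominates at every point.
\item[(b)] $X$ is \emph{locally elliptic}: for each $x\in X$, some local spray
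dominates at $x$.
\item[(c)] $X$ is \emph{subelliptic}: there are sprays $s_1,\dots,s_m$ such
that $\sum_i V_x(s_i)=T_xX$ for all $x\in X$.
\end{enumerate}
\end{thm}

The theorem is stated in \cite{KZ} in characteristic zero. The characteristic
plays no role below.

\subsection*{What was known}
The implication (a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c) is
Gromov's localization argument \cite[3.5.B]{Gro}. The main contribution of
\cite{KZ} is (c)$\Rightarrow$(a), which answered a question of Forstneri\v c
\cite[p.~230]{For17}. The obstacle is that Gromov's composition
\cite[1.3.B]{Gro} of two sprays $s_i\colon E_i\to X$ is defined on $s_1^*E_2$.
This is a vector bundle over $E_1$, but in general not over $X$. Kaliman and
Zaidenberg overcome it in four steps.
\begin{enumerate}
\item Restrict the given sprays to small open sets and split them into local
sprays of rank one.
\item Extend these to $X$ by Gromov's localization lemma.
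\item Use the theorem that $\Pic X\cong\Pic E$ for a vector bundle $E\to X$
\cite{Mag}, and a computation with transition functions, to show that composing
with a rank-one spray does give a vector bundle over $X$.
\item Compose all the rank-one sprays, and obtain domination from
\cite[Lemma 6.3.6]{For17}.
\end{enumerate}
The later accounts \cite[\S2]{KZcubic}, \cite[\S1]{Zai} and
\cite[Lemma 3.2]{DKZ} rely on this argument, and I know of no other proof for
general $X$.

\subsection*{What is new}
Section~\ref{sec:add} replaces all four steps by a direct construction on the
given sprays. We do not try to make $s_1^*E_2$ a vector bundle over $X$. It is
enough to map a vector bundle over $X$ \emph{onto} it, and for this one only has
to clear the poles of finitely many sections.

The construction combines two older ideas. Over a Stein or affine base, one can
cover spray bundles by trivial bundles; see Forstneri\v c
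\cite[Lemma 2.2]{For02} and Kusakabe \cite[Lemma 2.8]{Kus}. As noted in
\cite{For02}, this fails for the negative bundles that occur on projective
varieties. We use bundles pulled back from $X$ in place of trivial ones, and find
them by the argument of Kleiman and Borelli for the existence of locally free
resolutions (see \cite[Exercise III.6.8]{Har}).

Gromov's lemma is now needed only for (b)$\Rightarrow$(c). We prove it in full in
Section~\ref{sec:ext}, by his method, so that no result about sprays is quoted.

\subsection*{A standard fact}
\emph{Every nonempty affine open set $U\subseteq X$ is the complement of an
effective Cartier divisor $D$.} Indeed, embed $U$ as a closed subset of $\A^N$,
and let $D$ be the sum of the polar divisors on $X$ of the coordinates. As $X$ is
smooth, $D$ is Cartier and the coordinates define a morphism
$X\setminus D\to U\subseteq X$. This morphism is the identity on the dense
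subset $U$, hence everywhere. So $X\setminus D=U$.

\section{Subelliptic implies elliptic}\label{sec:add}

\begin{lem}\label{lem:quot}
Let $p\colon E\to X$ be a vector bundle, and let $G$ be a vector bundle on the
variety $E$. Then there are a vector bundle $F$ on $X$ and a surjective bundle
map $p^*F\to G$.
\end{lem}

\begin{proof}
Let $U=X\setminus D$ be an affine open set. Then $p^{-1}(U)$ is affine, so $G$ is
generated over it by finitely many sections $\xi_1,\dots,\xi_k$. Their poles on
$E$ lie along $p^*D$. For large $n$ they are therefore global sections of
$G\otimes p^*\cO_X(nD)$ (see \cite[Lemma II.5.14]{Har}). That is, they define a
bundle map $p^*\cO_X(-nD)^{\oplus k}\to G$, which is surjective over $p^{-1}(U)$.
Take the sum of these maps over a finite affine cover of $X$.
\end{proof}

\begin{prop}[Adding sprays]\label{prop:add}
For any two sprays $s_1\colon E_1\to X$ and $s_2\colon E_2\to X$ there is a spray
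$s$ such that
\[
V_x(s)=V_x(s_1)+V_x(s_2)\qquad\text{for all }x\in X.
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:quot} to the projection $p\colon E_1\to X$ and to
$G=s_1^*E_2$. The total space of $p^*F$ is $E_1\times_XF=E_1\oplus F$. So
$p^*F\to s_1^*E_2\to E_2$ is a morphism $\varphi\colon E_1\oplus F\to E_2$ such
that, for every $x\in X$ and $e\in (E_1)_x$,
\[
\varphi(e,\cdot)\colon F_x\to (E_2)_{s_1(e)}
\quad\text{is linear and surjective.}
\]
Define
\[
s\colon E_1\oplus F\to X,\qquad s(e,w)=s_2\bigl(\varphi(e,w)\bigr).
\]
On the first summand, $s(e,0)=s_2(0_{s_1(e)})=s_1(e)$. In particular $s$ is a
spray. On the second summand, $s(0_x,\cdot)$ is a linear surjection
$F_x\to(E_2)_x$ followed by $s_2$. Hence the two partial differentials of $s$ at
the origin of $(E_1)_x\oplus F_x$ have images $V_x(s_1)$ and $V_x(s_2)$.
\end{proof}

\begin{proof}[Proof of \textup{(c)$\Rightarrow$(a)}]
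Add $s_1,\dots,s_m$ one at a time. The resulting spray $s$ has
$V_x(s)=\sum_iV_x(s_i)=T_xX$ for all $x$.
\end{proof}

\section{Locally elliptic implies subelliptic}\label{sec:ext}

\begin{lem}[Gromov]\label{lem:ext}
For every local spray $\sigma$ defined near a point $x_0$ there is a spray $s$
with $V_{x_0}(s)=V_{x_0}(\sigma)$.
\end{lem}

\begin{proof}
After shrinking its domain we have $\sigma\colon U\times\A^r\to X$, where
$U=X\setminus D$ is an affine neighbourhood of $x_0$. The bundle
$E=\cO_X(-nD)^{\oplus r}$ restricts to $U\times\A^r$ over $U$. We show that for
large $n$ the map $\sigma$ extends to a morphism $s\colon E\to X$. Then
$s(0_x)=x$ on all of $X$ by density, and the lemma follows.

Cover $X$ by finitely many affine open sets $W$ on which $D$ has an equation
$f$, and write $W_f=W\cap U$. If we trivialize $E|_W$ by the generator $f^n$ of
$\cO_W(-nD)$, then $\sigma$ becomes
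\[
\sigma_n(x,v)=\sigma\bigl(x,f(x)^nv\bigr),\qquad (x,v)\in W_f\times\A^r .
\]
Extensions are unique, so they glue. It is therefore enough to fix one $W$ and to
extend $\sigma_n$ to $W\times\A^r$ for all large $n$.

Embed $W$ as a closed subset of $\A^N$. In the affine variety $W_f\times\A^r$,
the closed sets $\{\sigma\notin W\}$ and $\{v=0\}$ are disjoint. Choose a regular
function $q$ equal to $0$ on the first and to $1$ on the second. On
$\{q\neq0\}$ the map $\sigma$ takes values in $W\subseteq\A^N$. After replacing
$q$ by a power, we can thus write
\[
\sigma=a/q\quad\text{on }\{q\ne0\},
\]
where $q$ and the $N$ components of $a$ are polynomials in $v$ with coefficients
in $\cO(W)[1/f]$.

The constant terms $q(x,0)=1$ and $a(x,0)=x$ are regular on $W$. The substitution
$v\mapsto f^nv$ multiplies every other coefficient by a positive power of $f^n$.
So for all large $n$, both $q_n=q(x,f^nv)$ and $a_n=a(x,f^nv)$ are regular on
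$W\times\A^r$, and $q_n=1$ on $\{f=0\}$. Hence $a_n/q_n$ is regular on the
neighbourhood $\{q_n\neq0\}$ of $\{f=0\}$. It agrees with $\sigma_n$ where
$f\ne0$, and by density it takes values in $W$. This extends $\sigma_n$.
\end{proof}

\begin{proof}[Proof of \textup{(b)$\Rightarrow$(c)}]
By Lemma~\ref{lem:ext}, for each $x\in X$ some spray dominates at $x$, and hence
on a neighbourhood of $x$. Finitely many of these neighbourhoods cover $X$.
\end{proof}

Since (a)$\Rightarrow$(b) is trivial, the theorem is proved.

\section{Two remarks}

\noindent\textbf{1.} The bundle $F$ in Lemma~\ref{lem:quot} is a direct sum of
line bundles. If we start the addition from the rank-zero spray
$\mathrm{id}_X$, the final dominating spray is thus defined on a direct sum of
line bundles.

\medskip
\noindent\textbf{2.} The homotopy invariance of the Picard group is not implicit
in Lemma~\ref{lem:quot}. Its proof uses only that $p$ is an affine morphism and
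that $X$ is covered by affine complements of effective Cartier divisors. So
Lemma~\ref{lem:quot} and Proposition~\ref{prop:add} hold, with Zariski tangent
spaces and the same proofs, on every quasi-projective variety, however singular.
In that generality $\Pic X\to\Pic E$ need not be surjective. A classical example
is $E=X\times\A^1$ with $X$ the affine cuspidal cubic.

\end{document}
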